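\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,xcolor,framed}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue!45!black]{hyperref}
\definecolor{shadecolor}{gray}{0.9}
\setlist{itemsep=2pt,topsep=4pt,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Comp}{\mathsf{Comp}}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\Top}{Top}

\title{EF1 for Arbitrary Additive Valuations\\ with Logarithmically Many Comparisons}
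\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents who divide $m$ indivisible items and reveal their preferences only by comparing bundles.
Lin, Liu, Tao, and Zhou recently showed that $O(n^8\log m)$ comparisons suffice to find an allocation that is \emph{envy-free up to one item} (EF1), provided that valuations are additive and the items are all goods or all chores.
We remove the restriction on signs.
For arbitrary additive valuations, where an item may be a good for one agent and a chore for another and no sign is known in advance, we give a deterministic algorithm that finds an EF1 allocation with $O(n^6\log^2 n\log m)$ comparisons.
The dependence on $m$ is optimal.
For goods, the bound improves to $O(n^4\log n\log m)$.
Both algorithms run in time polynomial in $n$ and $\log m$, which answers a question of Dupr\'e la Tour and Igarashi.
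\end{abstract}

\section{Introduction}\label{sec:intro}

An estate contains debts as well as assets, and a duty that one colleague avoids may be one that another asks for.
Fair division models such situations as \emph{mixed manna}: each of $n$ agents gives each of $m$ indivisible items a value of arbitrary sign.
The usual fairness requirement is \emph{envy-freeness up to one item} (EF1)~\cite{Lipton,Budish,ACIW}.
It asks that any envy disappear when one item is deleted, either from the envied bundle or from the envious agent's own.
Under additive valuations, an EF1 allocation always exists~\cite{ACIW,BSV}.

The algorithms behind this existence result inspect every item.
Oh, Procaccia, and Suksompong~\cite{OPS} asked how much of this elicitation is needed when the items far outnumber the agents.
Bu, Li, Liu, Song, and Tao~\cite{Bu} posed the question in the \emph{comparison-query model}, in which an agent never reports a number and only says which of two bundles she prefers.
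Lin, Liu, Tao, and Zhou~\cite{LLTZ} proved that $O(n^8\log m)$ comparisons suffice for additive goods, and also for additive chores.
Independently, Dupr\'e la Tour and Igarashi~\cite{DI} gave a polynomial-time algorithm for additive goods that uses $O(n^5\log^2m)$ value queries.
They noted that a direct implementation of the algorithm in~\cite{LLTZ} takes $m^{O(n)}$ time, and asked whether $O(\log m)$ queries can be combined with polynomial running time.

Both papers need all values to have one sign.
Under that assumption, the value of a prefix moves in one direction as the prefix grows, and a set of small value contains only small items.
Both facts fail for mixed manna, where a set of value zero can hide arbitrarily large goods and chores.
Nor can we treat goods and chores separately, as the existence proofs do, because learning the signs takes $\Omega(m)$ comparisons.
We know of no earlier sublinear bound for mixed manna with three or more agents, even with value queries.

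\begin{shaded}
\noindent\textbf{Main Question.}
\textit{Do $\mathrm{poly}(n)\log m$ comparisons and polynomial time suffice to find an EF1 allocation for every profile of additive valuations?}
\end{shaded}

\subsection{Our Contributions and Techniques}

We show that they do.

\begin{shaded}
\noindent\textbf{Main Result} (Theorems~\ref{thm:goods} and~\ref{thm:main})\textbf{.}
\emph{For additive valuations with arbitrary unknown signs, an EF1 allocation can be computed deterministically with $O(n^6\log^2n\log m)$ comparison queries.
For goods, $O(n^4\log n\log m)$ queries suffice.
The running time is polynomial in $n$ and $\log m$.}
\end{shaded}

For fixed $n$, this meets the $\Omega(\log m)$ lower bound of~\cite{Bu}.
The comparison-query complexity of EF1 is therefore $\Theta(\log m)$ on the whole additive domain.
In the running time, bundles are written as unions of intervals of items.
The table compares the bounds for general $n$.

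\begin{center}\small
\begin{tabular}{lllll}
\toprule
 & Additive valuations & Queries & Number of queries & Time\\
\midrule
\cite{LLTZ} & all goods, or all chores & comparison & $O(n^8\log m)$ & $m^{O(n)}$ (see \cite{DI})\\
\cite{DI} & goods & value & $O(n^5\log^2m)$ & $\mathrm{poly}(n,m)$\\
Theorem~\ref{thm:goods} & goods & comparison & $O(n^4\log n\log m)$ & $\mathrm{poly}(n,\log m)$\\
Theorem~\ref{thm:main} & arbitrary signs & comparison & $O(n^6\log^2n\log m)$ & $\mathrm{poly}(n,\log m)$\\
\bottomrule
\end{tabular}
\end{center}

The proofs are combinatorial and have three parts.

\paragraph{Building a Self-Correcting List.}
We halve blocks of items repeatedly.
At each level we keep the few blocks that some agent ranks highest or lowest, and append the others to a list without opening them.
A listed block may hide very large items.
What matters is only that, for each agent, the material that comes after a listed block outweighs it many times over.
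The envy caused by allocating the block can then be undone later.

\paragraph{Removing Envy with Packs.}
A \emph{pack} is a family of blocks that one agent values with the same sign.
One picking round on a pack lowers her envy by at least the smallest magnitude in the pack.
It creates no envy beyond one block, whatever signs the other agents see.
The difficulty is that an agent's weight may be spread thinly over many levels, so that no single level contains a useful pack.
We therefore form packs across levels by scanning the list backward.
The cost per block does not depend on $m$, which is what keeps the total at $O(\log m)$.

\paragraph{Finding Single Witnesses.}
The remaining envy must be covered by single items.
A good can do this however the bundles are later exchanged.
A chore cannot, because it leaves the agent when she changes bundles.
We prove a dichotomy.
In one case, the list is heavy enough for every agent that we can plant a suitable chore for her in \emph{every} bundle at the start and undo the resulting envy.
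In the other, some agent can absorb all blocks that nobody likes, and one final round compensates her.

\subsection{Related Work}

\paragraph{Query and Communication Complexity for Indivisible Items.}
Logarithmic bounds for up to three agents appear in~\cite{OPS,Bu,LLTZchores}.
Yamagata and Sumita~\cite{YS} gave an $O(n\log n\log(m/n))$-comparison algorithm for identical monotone valuations.
Feige~\cite{Feige} proved an $\Omega(n\log(m/n))$ communication lower bound, which also applies to comparisons.
Suksompong~\cite{Suk} showed that reproducing envy-cycle elimination takes $\Omega(nm)$ queries for monotone utilities.
Appendix~\ref{app:lower} adds an $n(n-1)$ lower bound for additive goods.

\paragraph{Query Complexity for Divisible Items.}
Exact envy-free division of a cake now has polynomial protocols~\cite{MS,Aziz}.
Signs matter there: Farhadi and Hajiaghayi~\cite{FH} rule out a uniformly bounded protocol for mixed resources.

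\paragraph{Ideas Taken from Earlier Work.}
Refining a bounded number of blocks level by level is used in~\cite{AG,YS,DI}.
Picking in a topological order of the envy graph is due to Biswas and Barman~\cite{BB}, and letting agents pass comes from the double round-robin algorithm~\cite{ACIW}.
The last step of our algorithm is the top-trading insertion of~\cite{BSV}.
Our dichotomy is modeled on the preprocessing in~\cite{LLTZ}, which sets heavy chores aside until the remaining chores are all light or one agent can take them all.

\section{Preliminaries}\label{sec:prelim}

There is a set $N=[n]$ of agents and a set $M=\{e_1,\dots,e_m\}$ of items, with $n,m\ge2$.
Agent $i$ has an additive valuation $v_i:2^M\to\mathbb R$.
She \emph{likes} a set $A$ if $v_i(A)>0$.
A \emph{partial allocation} $\bX=(X_1,\dots,X_n)$ consists of disjoint bundles, and it is an \emph{allocation} if they cover $M$.
Agent $i$ \emph{envies} $j$ if $v_i(X_j)>v_i(X_i)$.
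Logarithms are to base two.

\begin{definition}[EF1~\cite{ACIW}]
A partial allocation $\bX$ is \emph{EF1} if, whenever $i$ envies $j$, some $e\in X_i\cup X_j$ satisfies $v_i(X_i\setminus\{e\})\ge v_i(X_j\setminus\{e\})$.
\end{definition}

\begin{definition}[Comparison Model]
For an agent $i$ and sets $A,A'\subseteq M$, the query $\Comp_i(A,A')$ reports whether $v_i(A)\ge v_i(A')$.
The algorithm has no other access to the valuations.
\end{definition}

We write
\[
\env_i(\bX)=\max_{j\in N}v_i(X_j)-v_i(X_i)\ge0,
\qquad
\hat v_i(A)=\min_{E\subseteq A,\ |E|\le1}v_i(A\setminus E).
\]
If $v_i(X_i)\ge\hat v_i(X_j)$, then the EF1 condition holds for the pair $(i,j)$.
For disjoint $A$ and $A'$, we have
\begin{equation}\label{eq:hat}
\hat v_i(A\cup A')\le\hat v_i(A)+v_i(A').
\end{equation}

\paragraph{Blocks and Weights.}
A \emph{block} is a nonempty interval of $e_1,\dots,e_m$, and we identify an item with its singleton block.
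Agent $i$ has two \emph{weights},
\[
w_i^+(B)=\max\{v_i(B),0\}
\qquad\text{and}\qquad
w_i^-(B)=\max\{-v_i(B),0\}.
\]
Each of the $2n$ weights is subadditive on disjoint sets.
For a family $\cY$ of disjoint blocks, let $w[\cY]=\sum_{B\in\cY}w(B)$.
We learn the sign of every block we create, for every agent, by comparing it with $\emptyset$.
Two totals $w[\cY]$ and $w[\cY']$ can then be compared with one query, on the unions of their blocks of positive weight.
We let $\Top_w(\cY,r)$ denote $r$ blocks of $\cY$ of largest weight $w$, or all of $\cY$ if $|\cY|<r$.
Linear-time selection~\cite{BFPRT} finds it with $O(|\cY|)$ queries.

\paragraph{The Envy Graph.}
The \emph{envy graph} has an edge $i\to j$ when $i$ envies $j$.
\emph{Rotating} a cycle gives each agent on it the bundle she points to.
This increases no $\env_i$, and at most $n^2$ rotations make the graph acyclic~\cite{Lipton}.
In a \emph{topological order}, the tail of every edge precedes its head.
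We store each agent's ranking of the $n$ current bundles, including ties.
Rotations then need no queries, and adding a block to a bundle needs $O(n\log n)$ queries to update the rankings.

The next two lemmas are standard.
We prove them in the form we need.

\begin{lemma}[\cite{BSV}]\label{lem:insert}
Let $\bX$ be an EF1 partial allocation, and let $e$ be an unallocated item that nobody likes.
With $O(n\log n)$ queries, we can permute the bundles and add $e$ to one of them so that EF1 is preserved.
\end{lemma}
\begin{proof}
If every agent is envious, let each point to a favorite bundle, and rotate a cycle of these pointers.
The agents who move become free of envy.
The others keep their bundles and face the same set of bundles, so EF1 is preserved.
Now give $e$ to an agent who has no envy.
Her envy disappears if $e$ is deleted, and nobody else values her bundle more than before.
\end{proof}

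For a set $U$ of unallocated items, \emph{round-robin on $U$} makes repeated passes through the agents in a fixed order.
In her turn, an agent takes a favorite remaining item if she likes it, and otherwise takes nothing.
The procedure stops when nobody likes any remaining item.
It uses $O(n|U|\log(n|U|))$ queries.

\begin{lemma}\label{lem:rr}
Let $\bX$ have an acyclic envy graph, and let $\bX'$ result from round-robin on $U$ in a topological order.
\begin{enumerate}[label=(\arabic*)]
\item If $k$ envies $j$ in $\bX$, then $v_k(X_j')-v_k(X_k')\le\env_k(\bX)$.
\item If $k$ does not envy $j$ in $\bX$, or if $U$ contains $n$ items each worth at least $\env_k(\bX)$ to $k$, then $v_k(X_k')\ge\hat v_k(X_j')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_k^r$ be the set, empty or a singleton, that $k$ takes in pass $r$.
Always $v_k(y_k^r)\ge\max\{0,v_k(y_j^{r+1})\}$.
Summing over $r$ shows that, if $k$ does not envy $j$, then $v_k(X_k')\ge v_k(X_j'\setminus y_j^1)$.

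If $k$ envies $j$, then $k$ precedes $j$, so $v_k(y_k^r)\ge v_k(y_j^r)$ for all $r$.
Summing gives (1).
Under the second hypothesis of (2), we also have $v_k(y_k^1)\ge\env_k(\bX)$.
Adding the inequalities for $r\ge2$ gives $v_k(X_k')\ge v_k(X_j'\setminus y_j^1)$.
\end{proof}

\section{From Blocks to Allocations with Small Envy}\label{sec:list}

In this section, we allocate all but $\mathrm{poly}(n)$ items while keeping each agent's envy at the scale of a single item.
We fix an integer $q\in\{n,n^2\}$, the size of a pack, and set
\[
K=8nq.
\]

\subsection{The Construction of a Self-Correcting List}

\begin{definition}[Self-Correcting List]
Fix a threshold $\theta_w\ge0$ for each weight $w$.
A list $\cL=(B_1,\dots,B_L)$ of disjoint blocks is \emph{self-correcting} for these thresholds if, for all $w$ and $t$,
\[
w(B_t)>\theta_w
\quad\Longrightarrow\quad
\sum_{s>t}w(B_s)\ge K\,w(B_t).
\]
\end{definition}

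Algorithm~\ref{alg:refine} takes a parameter $P$ with $K\le P<m$.

\begin{algorithm}[ht]
\caption{Refinement}\label{alg:refine}
$\cY\gets\{M\}$; $\mathcal C\gets$ the empty list\;
\For{$\ell=1,\dots,\lceil\log m\rceil$}{
Split each nonsingleton block of $\cY$ into two blocks whose sizes differ by at most one\;
$\cY'\gets\bigcup_w\Top_w(\cY,P)$, where $w$ ranges over the $2n$ weights\;
Append the blocks of $\cY\setminus\cY'$ to $\mathcal C$, and set $\cY\gets\cY'$\;
}
\Return $\mathcal C$ and the set $T$ of items in the blocks of $\cY$\;
\end{algorithm}

All blocks of $\cY$ are singletons at the end.
For a \emph{reserve} $R\subseteq T$, let $\cL(R)$ be the list $\mathcal C$ followed by the single items of $T\setminus R$.
The blocks of $\cL(R)$ partition $M\setminus R$.

\begin{lemma}\label{lem:refine}
Algorithm~\ref{alg:refine} uses $O(n^2P\log m)$ queries.
Its output satisfies $P\le|T|\le2nP$ and $|\cL(\emptyset)|=O(nP\log m)$.
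If $|R|\le P-K$, then $\cL(R)$ is self-correcting for any thresholds satisfying $\theta_w\ge w(e)$ for all $e\in T\setminus R$.
\end{lemma}
\begin{proof}
Each level handles at most $4nP$ blocks and uses $O(n^2P)$ queries.
If no block is ever appended, then $T=M$.
Otherwise, $|\cY|\ge P$ from the first such level on.
This proves the bounds.

Suppose that a block $B_t$ of $\cL(R)$ has $w(B_t)>\theta_w$.
Then $B_t$ belongs to $\mathcal C$.
When it was appended, $P$ disjoint blocks of weight at least $w(B_t)$ were kept.
At least $P-|R|\ge K$ of them contain no item of $R$.
Each of these is a union of blocks that follow $B_t$ in $\cL(R)$, so the claim follows from subadditivity.
\end{proof}

\subsection{Picking Rounds}\label{sec:rounds}

A family of disjoint blocks is \emph{clean} if it has at least $n$ blocks and each agent likes either none or at least $n$ of them.

\begin{lemma}\label{lem:clean}
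Every family of $n^2$ disjoint blocks has a clean subfamily.
\end{lemma}
\begin{proof}
While some agent likes between $1$ and $n-1$ of the remaining blocks, delete those blocks.
This happens at most once per agent, so at least $n^2-n(n-1)=n$ blocks remain.
\end{proof}

A \emph{round} is specified by an acyclic digraph $G$ on $N$, a family $\cY$ of unallocated blocks, and sets $F\subseteq A\subseteq N$ of \emph{forced} and \emph{active} agents.
We require that
\begin{itemize}
\item for every edge $k\to j$, if $j\in A$ then $k\in A$, and if $k\in F$ then $j\in F$;
\item if $F\ne\emptyset$, then $\cY$ is clean.
\end{itemize}
The active agents have one turn each, in a topological order of $G$.
An agent takes a favorite remaining block of $\cY$ if she likes it or is forced, and otherwise takes nothing.
Let $y_k$ be the set that agent $k$ takes, with $y_k=\emptyset$ if she takes nothing or is inactive.

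\begin{lemma}\label{lem:round}
Every round has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For every edge $k\to j$, we have $v_k(y_j)\le v_k(y_k)$.
\item If $v_k(y_k)<0$, then $k$ is forced and likes no block of $\cY$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose first that $y_j\ne\emptyset$.
Then $j$ is active, so $k$ is active, and $y_j$ was available in her turn.
She either took a block at least as good, or took nothing and has $v_k(y_j)\le0$.
Suppose next that $y_j=\emptyset$.
A forced agent always finds a block, so $j\notin F$.
Hence $k\notin F$ and $v_k(y_k)\ge0$.

For (2), only a forced agent takes a block of negative value, and then $\cY$ is clean.
If she liked some block, she would like at least $n$, and one of them would be available in her turn.
\end{proof}

Unless stated otherwise, before each round we make the envy graph acyclic and use it as $G$.
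For a family $\cY$, define
\[
\sigma_k=\max_{B\in\cY}w_k^+(B)\ \text{ if }F=\emptyset,
\qquad
\sigma_k=\max_{B\in\cY}|v_k(B)|\ \text{ otherwise}.
\]
Let $\bX$ and $\bX'$ be the partial allocations before and after the round.
By Lemma~\ref{lem:round}(1), no existing envy increases.
By Lemma~\ref{lem:round}(2), $v_k(y_j)$ and $-v_k(y_k)$ are never both positive, so any new envy of agent $k$ is at most $\sigma_k$.
Thus
\begin{equation}\label{eq:floor}
\env_k(\bX')\le\max\{\env_k(\bX),\sigma_k\}\qquad\text{for all }k\in N.
\end{equation}

A \emph{pack} for a weight $w$ is a family of $q$ disjoint blocks of positive weight $w$.
Its \emph{strength} is the smallest of these weights.
We \emph{play} a pack of agent $i$ as follows.
\begin{itemize}
\item For $w_i^+$, run a round on the pack with $F=\emptyset$, where $A$ consists of $i$ and all agents with a path to $i$.
\item For $w_i^-$, which we use only when $q=n^2$, run a round on a clean subfamily with $A=N$, where $F$ consists of all agents other than $i$ that are reachable from $i$.
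\end{itemize}

\begin{lemma}\label{lem:play}
Playing a pack of agent $i$ with strength $\mu$ gives
\[
\env_i(\bX')\le\max\{\env_i(\bX)-\mu,\ \sigma_i\}.
\]
\end{lemma}
\begin{proof}
Both choices of $A$ and $F$ meet the requirements of a round, because the graph is acyclic.
For $w_i^+$, agent $i$ takes a block worth at least $\mu$, and the agents she envies are inactive.
For $w_i^-$, she takes nothing, and every agent she envies takes a block worth at most $-\mu$ to her.
In both cases, each existing envy of $i$ drops by at least $\mu$.
Any new envy is at most $\sigma_i$, as in~\eqref{eq:floor}.
\end{proof}

\subsection{The Construction of Packs}

We next convert the weight that follows a block into packs that are played after it.

\begin{lemma}\label{lem:packs}
Given a list $(B_1,\dots,B_L)$ of disjoint blocks, $O(nL\log n)$ queries suffice to find pairwise disjoint packs, each with a \emph{time} in $[L]$, such that the following hold.
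\begin{enumerate}[label=(\arabic*)]
\item The time of a pack is at most the index of each of its blocks.
\item Let $w$ be a weight, $t\in\{0,\dots,L\}$, and $a\ge0$.
If $w(B_s)\le a$ for all $s>t$ and $\sum_{s>t}w(B_s)\ge Ka$, then the packs for $w$ with time greater than $t$ have total strength at least $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g=nq$, so that $K=8g$.
The first two steps are performed separately for each weight $w$, on the blocks of positive weight.

\emph{Step 1: batches.}
Scan the blocks from last to first, maintaining an open batch that is divided among $2g$ bins.
Put each block into a lightest bin.
If the lightest bin now weighs at least as much as the heaviest block of the batch, close the batch and open an empty one.
The \emph{time} of a closed batch is the smallest index in it.

Consider a batch whose heaviest block has weight $b$.
Its bins always differ in weight by at most $b$.
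Its total weight is therefore at most $4gb$ while it remains open, and at least $2gb$ when it is closed.

\emph{Step 2: groups.}
Let $\mathcal B$ be a closed batch.
Divide it into classes $C_0,C_1,\dots$, where $C_0$ contains the $g$ heaviest blocks, $C_1$ the next $2g$, and in general $C_h$ the next $2^hg$.
Only the last class may be incomplete.
Split every complete class $C_h$ arbitrarily into $2^h$ \emph{groups} of $g$ blocks.

Each block of $C_h$ is at least as heavy as each block of $C_{h+1}$, and $|C_{h+1}|\le2^{h+1}g$.
The minimum weights of the groups in $C_h$ thus sum to at least $w[C_{h+1}]/(2g)$.
Since $w[C_0]\le gb\le w[\mathcal B]/2$, the minimum weights of all groups in $\mathcal B$ sum to at least
\begin{equation}\label{eq:groups}
\frac{w[\mathcal B]-w[C_0]}{2g}\ge\frac{w[\mathcal B]}{4g}.
\end{equation}

\emph{Step 3: packs.}
A block has positive weight for at most one of the two weights of each agent, so it lies in at most $n$ groups.
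Any $r$ groups therefore contain at least $rg/n=rq$ distinct blocks.
By Hall's theorem, we can choose $q$ blocks from every group so that no block is chosen twice.
The blocks chosen from a group form a pack, which inherits the time of its batch.
This gives (1).

For (2), stop the scan when it has handled exactly the blocks of index greater than $t$.
The open batch weighs at most $4ga$.
The closed batches have time greater than $t$ and together weigh at least $Ka-4ga=4ga$.
By~\eqref{eq:groups}, their packs have total strength at least $a$.

For each weight, Step~1 uses $O(\log g)$ queries per block if the bins are kept in a heap.
Step~2 uses $O(|\mathcal B|)$ queries per batch, since we can separate the classes from last to first by selection on sets of geometrically decreasing size.
Step~3 is a bipartite matching computation and uses no queries.
\end{proof}

\subsection{The Allocation of the List}

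Algorithm~\ref{alg:sweep} has two modes.
The \emph{full mode} requires $q=n^2$ and allocates the whole list.
The \emph{positive mode} allocates exactly the blocks that somebody likes.

\begin{algorithm}[ht]
\caption{Sweep of a List $(B_1,\dots,B_L)$}\label{alg:sweep}
Compute the packs of Lemma~\ref{lem:packs}; in positive mode, discard those for the weights $w_i^-$\;
\For{$t=1,\dots,L$}{
Play the packs with time $t$, one after another\;
\If{$B_t$ is unallocated}{
\uIf{some agent likes $B_t$}{Run a round on $\{B_t\}$ with $A=N$ and $F=\emptyset$\;}
\ElseIf{the mode is full}{Make the envy graph acyclic, and give $B_t$ to an agent without envy\;}
}
}
\end{algorithm}

By disjointness and Lemma~\ref{lem:packs}(1), all blocks of a pack are still unallocated when it is played.
We write $\theta_i^+$ and $\theta_i^-$ for the thresholds of $w_i^+$ and $w_i^-$.

\begin{proposition}\label{prop:sweep}
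Let $\cL$ be a self-correcting list of $L$ blocks.
Algorithm~\ref{alg:sweep} uses $O(nL\log n)$ queries, and its output $\bX$ satisfies the following for every agent $i$.
\begin{enumerate}[label=(\arabic*)]
\item In positive mode, starting from empty bundles, $\env_i(\bX)\le\theta_i^+$.
\item In full mode, starting from a partial allocation $\bX^0$ of items outside $\cL$, if $z\ge\theta_i^-$ and $w_i^-[\cL]\ge Kz$, then
\[
\env_i(\bX)\le\max\{\theta_i^+,\ \theta_i^-,\ \env_i(\bX^0)-z\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We first claim that, if $w(B_s)>\theta_w$, then the packs for $w$ with time greater than $s$ have total strength at least $w(B_s)$.
Choose $t\ge s$ maximizing $w(B_t)$.
The list is self-correcting, so Lemma~\ref{lem:packs}(2) applies to $t$ with $a=w(B_t)\ge w(B_s)$.
This proves the claim.

Fix $i$, and number the operations of the sweep in the order in which they occur.
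Let $\mu_p$ be the strength of the pack if operation $p$ plays a pack of agent $i$, and let $\mu_p=0$ otherwise.
By~\eqref{eq:floor} and Lemma~\ref{lem:play}, operation $p$ replaces her envy $x$ by at most $\max\{x-\mu_p,\beta_p\}$.
Here $\beta_p=w(B_s)$ for one of her two weights $w$ and some block $B_s$ involved in the operation.
The same bound holds when a block that nobody likes is given to an agent without envy.
In positive mode no agent is forced, so $w=w_i^+$.
By induction, her final envy is at most
\[
\max\Bigl\{\env_i(\bX^0)-\sum_p\mu_p,\ \ \max_p\Bigl(\beta_p-\sum_{p'>p}\mu_{p'}\Bigr)\Bigr\},
\]
where $\bX^0$ is the initial partial allocation.

An operation involving $B_s$ occurs no later than iteration $s$, so all packs with time greater than $s$ are played after it.
By the claim, each term of the inner maximum is at most the corresponding threshold.
This proves (1).

For (2), it remains to show that $\sum_p\mu_p\ge z$.
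If some block has $w_i^-(B_s)>z$, this follows from the claim.
Otherwise, it follows from Lemma~\ref{lem:packs}(2) with $t=0$ and $a=z$.

Finding favorites costs $O(nq)$ queries per pack, and there are at most $L/q$ packs.
Each block is added to a bundle at most once, so updating the rankings costs $O(nL\log n)$ queries.
\end{proof}

\section{The Computation of EF1 Allocations}\label{sec:ef1}

We now use the reserve to cover the envy left by the sweep.
If $m\le P$, we simply run round-robin on $M$ from empty bundles and insert the remaining items by Lemma~\ref{lem:insert}.
This gives an EF1 allocation by Lemma~\ref{lem:rr}(2), with $O(nP\log n)$ queries for the values of $P$ chosen below.
From now on, we assume that $m>P$.

\subsection{Nonnegative Valuations}

\begin{theorem}\label{thm:goods}
For nonnegative additive valuations, an EF1 allocation can be computed deterministically with $O(n^4\log n\log m)$ comparison queries, in time polynomial in $n$ and $\log m$.
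\end{theorem}
\begin{proof}
Take $q=n$, $K=8n^2$, and $P=9n^2$, and run Algorithm~\ref{alg:refine}.
Let $R=\bigcup_i\Top_{w_i^+}(T,n)$.
Let $\theta_i^+$ be the $n$-th largest value that agent $i$ gives to an item of $T$, and let $\theta_i^-=0$.
Since $|R|\le n^2=P-K$, the list $\cL(R)$ is self-correcting.
Sweeping it in positive mode gives $\env_i\le\theta_i^+$ for every $i$.

Make the envy graph acyclic, and run round-robin on $R$ in a topological order.
The result is EF1 by Lemma~\ref{lem:rr}(2).
Everything still unallocated has value zero for all agents and can be added to any bundle.

The list has $O(n^3\log m)$ blocks, so the query bound follows from Lemma~\ref{lem:refine} and Proposition~\ref{prop:sweep}.
Every set used by the algorithm is a union of blocks that it has created, and a block is stored by its two endpoints.
The other steps are selections, rotations, and one bipartite matching on these blocks.
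They take time polynomial in $n$ and $\log m$.
\end{proof}

\subsection{The Selection of the Reserve}\label{sec:reserve}

For arbitrary signs, we set
\[
q=n^2,\qquad K=8n^3,\qquad d=2+\lceil\log(nK)\rceil,\qquad P=2K(nd+1).
\]
After running Algorithm~\ref{alg:refine}, let $a_i^+$ and $a_i^-$ be the $K$-th largest weights of an item of $T$ under $w_i^+$ and $w_i^-$, respectively.

Algorithm~\ref{alg:reserve} selects the reserve $R=H\cup S$.
The set $H$ contains the heaviest items, and $S$ contains the chores that we may plant in the bundles.
For each agent, the algorithm tests whether the negative blocks of the list outweigh a set $Z_i$ of $K$ reserved items.

\begin{algorithm}[ht]
\caption{Selection of the Reserve}\label{alg:reserve}
$H\gets\bigcup_w\Top_w(T,K)$, and $Z_i\gets\Top_{w_i^-}(T,K)$ for each $i\in N$\;
\While{true}{
$S_i\gets\Top_{w_i^-}(T\setminus H,2n^2)$ for each $i\in N$; $S\gets\bigcup_iS_i$; $R\gets H\cup S$\;
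\lIf{$w_i^-[\cL(R)]\ge w_i^-[Z_i]$ for all $i\in N$}{\Return ``spread''}
Choose an agent $i$ who violates this inequality, and record a \emph{failure} for her\;
\lIf{this is her $d$-th failure}{\Return ``concentrated for $i$''}
$Z_i\gets\Top_{w_i^-}(T\setminus R,K)$; $H\gets R\cup Z_i$\;
}
\end{algorithm}

\begin{lemma}\label{lem:reserve}
Throughout Algorithm~\ref{alg:reserve}, we have $|R|\le P-K$.
On termination, one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item The outcome is ``spread'', and for every agent $i$ there is a number $z_i$ with
\[
w_i^-[\cL(R)]\ge Kz_i
\qquad\text{and}\qquad
w_i^-(e)\le z_i\ \text{ for all }e\in T\setminus H.
\]
\item The outcome is ``concentrated for $i$'', and $w_i^-[\cL(R)]<a_i^-/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially $|H|\le2nK$, and always $|S|\le2n^3\le K$.
The set $H$ is enlarged at most $n(d-1)$ times, each time by at most $2K$ items.
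Hence $|R|\le2nKd+K=P-K$.
Since $|T|\ge P$, every set $S_i$ and $Z_i$ has its full size.

Let $z_i$ be the smallest weight $w_i^-$ of an item of $Z_i$.
No item of $T\setminus H$ is heavier, by the choice of $Z_i$ and because $H$ only grows.
As $w_i^-[Z_i]\ge Kz_i$, this proves (1).

For (2), let $W_r$ and $Z^r$ denote $w_i^-[\cL(R)]$ and $Z_i$ at the $r$-th failure of agent $i$.
Thus $W_r<w_i^-[Z^r]$.
The list only loses blocks as the algorithm proceeds.
For $r\ge2$, the items of $Z^r$ belong to the list at failure $r-1$ and not to the list at failure $r$.
Therefore
\[
2W_r<W_r+w_i^-[Z^r]\le W_{r-1}.
\]
Moreover, $Z^2$ is disjoint from the initial set $H$, so $W_2<w_i^-[Z^2]\le Ka_i^-$.
It follows that $W_d<2^{-(d-2)}Ka_i^-\le a_i^-/n$.
\end{proof}

In both cases, we use the thresholds
\[
\theta_i^+=a_i^+
\qquad\text{and}\qquad
\theta_i^-=\min_{e\in S_i}w_i^-(e).
\]
No item of $T\setminus R$ exceeds them, so $\cL(R)$ is self-correcting by Lemma~\ref{lem:refine}.

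\subsection{The Spread Case}

\begin{lemma}\label{lem:spread}
If the outcome is ``spread'', we can compute an EF1 partial allocation whose unallocated items all belong to $R$ and are liked by nobody.
\end{lemma}
\begin{proof}
Start with empty bundles.
For each agent $i$ with $\theta_i^->0$, choose $n^2$ unallocated items of $S_i$ and run a round with $F=A=N$ on a clean subfamily.
Each such round allocates $n$ items, so enough of the $2n^2$ items of $S_i$ remain.
Let $\bX^0$ be the result.
For every $i$ with $\theta_i^->0$,
\begin{equation}\label{eq:seed}
\text{every bundle contains an item $e$ with }v_i(e)\le-\theta_i^-.
\end{equation}
This property survives when bundles are permuted or enlarged.

The items used so far lie in $T\setminus H$.
By~\eqref{eq:floor}, $\env_i(\bX^0)\le\max\{a_i^+,z_i\}$, where $z_i$ is given by Lemma~\ref{lem:reserve}(1).
Also $z_i\ge\theta_i^-$, since $S_i\subseteq T\setminus H$.
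Sweep $\cL(R)$ in full mode, and make the envy graph acyclic.
By Proposition~\ref{prop:sweep}(2), the resulting partial allocation $\bX$ satisfies
\[
\env_i(\bX)\le\max\{a_i^+,\theta_i^-\}\qquad\text{for all }i\in N.
\]

Now run round-robin on the unallocated items of $R$ in a topological order, and consider a pair $(i,j)$.
If $i$ does not envy $j$ in $\bX$, the pair satisfies EF1 by Lemma~\ref{lem:rr}(2).
Otherwise $\env_i(\bX)>0$, and there are two cases.
\begin{itemize}
\item \textbf{Case 1: $\env_i(\bX)\le a_i^+$.}
No item of $H$ was allocated before round-robin, and $H$ contains $K\ge n$ items worth at least $a_i^+$ to $i$.
Lemma~\ref{lem:rr}(2) applies again.
\item \textbf{Case 2: $\env_i(\bX)\le\theta_i^-$.}
By Lemma~\ref{lem:rr}(1), her final envy toward $j$ is at most $\theta_i^-$.
By~\eqref{eq:seed}, deleting one item from her own bundle removes it.\qedhere
\end{itemize}
\end{proof}

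\subsection{The Concentrated Case}

Here one agent takes all listed blocks that nobody likes.
We compensate her by placing one of her heavy chores in every bundle that she would then envy.
Other agents may like these chores, which is why we again use a clean family.

\begin{lemma}\label{lem:concentrated}
If the outcome is ``concentrated for $i$'', we can compute an EF1 partial allocation whose unallocated items all belong to $R$ and are liked by nobody.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reserve}(2), $a_i^->0$.
Choose $n^2$ items of $H$ that are each worth at most $-a_i^-$ to agent $i$, and let $Y$ be a clean subfamily.

\emph{Step 1: the liked blocks.}
Sweep $\cL(R)$ in positive mode from empty bundles.
This gives $\env_k\le a_k^+$ for every agent $k$.
Make the envy graph acyclic, and run round-robin on $R\setminus Y$ in a topological order.
If $a_k^+>0$, then $R\setminus Y$ contains at least $K-n^2\ge n$ items worth at least $a_k^+$ to $k$.
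If $a_k^+=0$, then $k$ had no envy.
In either case, Lemma~\ref{lem:rr}(2) gives
\begin{equation}\label{eq:goodtype}
v_k(X_k)\ge\hat v_k(X_j)\qquad\text{for all }k,j\in N.
\end{equation}
Let $D$ be the union of the unallocated blocks of $\cL(R)$, and let $\beta=-v_i(D)$.
Nobody likes any of these blocks, so $v_k(D)\le0$ for all $k$.
By Lemma~\ref{lem:reserve}(2),
\begin{equation}\label{eq:beta}
0\le n\beta\le a_i^-.
\end{equation}

\emph{Step 2: a modified envy graph.}
Let $G$ be the digraph in which each agent $k\ne i$ points to the agents she envies, and $i$ points to every $j\ne i$ with $v_i(X_j)>v_i(X_i\cup D)$.
While $G$ has a cycle, rotate it and recompute $G$.
The set $D$ stays unallocated during this step.
Each rotation strictly improves some agent other than $i$ and hurts no such agent.
Hence there are at most $n^2$ rotations, and~\eqref{eq:goodtype} continues to hold for $k\ne i$.

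Agent $i$ loses at most $\beta$ each time she moves.
Her moves form a walk on the $n$ bundles, and deleting its loops leaves at most $n-1$ moves.
The resulting partial allocation $\bX$ therefore satisfies
\begin{equation}\label{eq:loss}
v_i(X_i)\ge\hat v_i(X_j)-(n-1)\beta\qquad\text{for all }j\in N.
\end{equation}

\emph{Step 3: compensation.}
Run a round on $Y$ with the acyclic digraph $G$ and $A=N$, where $F$ consists of all agents other than $i$ that are reachable from $i$.
Continue with round-robin on the rest of $Y$, in the same order.
Finally, give $D$ to agent $i$.
Let $\bX'$ be the result, and let $y_k^r$ be what agent $k$ takes in pass $r$, counting the round as pass $1$.

Consider first an agent $k\ne i$ and any $j\ne k$.
Adding $D$ to another agent's bundle does not raise its value for $k$.
\begin{itemize}
\item \textbf{Case 1: $k\to j$ is an edge of $G$.}
Then $v_k(y_j^r)\le v_k(y_k^r)$ for all $r$, by Lemma~\ref{lem:round}(1) for $r=1$ and because $k$ precedes $j$ for $r\ge2$.
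By~\eqref{eq:hat} and~\eqref{eq:goodtype}, $v_k(X_k')\ge\hat v_k(X_j')$.
\item \textbf{Case 2: there is no edge, and $k$ likes no item of $Y$.}
She takes nothing after pass $1$, so $v_k(X_k'\setminus y_k^1)=v_k(X_k)\ge v_k(X_j)\ge v_k(X_j')$.
\item \textbf{Case 3: there is no edge, and $k$ likes some item of $Y$.}
By Lemma~\ref{lem:round}(2) and the picking rule, $v_k(y_k^r)\ge\max\{0,v_k(y_j^{r+1})\}$ for all $r$.
Summing over $r$ gives $v_k(X_k')\ge v_k(X_j'\setminus y_j^1)$.
\end{itemize}

Consider now agent $i$.
She is not forced and gives every item of $Y$ a negative value, so $v_i(X_i')=v_i(X_i)-\beta$.
If $j\ne i$ and $i\to j$ is not an edge, then $v_i(X_j')\le v_i(X_j)\le v_i(X_i')$.
If $i\to j$ is an edge, then $j$ is forced and receives an item of $Y$.
By~\eqref{eq:hat}, \eqref{eq:loss}, and~\eqref{eq:beta},
\[
\hat v_i(X_j')\le\hat v_i(X_j)-a_i^-\le v_i(X_i)+(n-1)\beta-n\beta=v_i(X_i').
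\]
Thus $\bX'$ is EF1.
The whole list has been allocated, and the remaining items of $R$ were left over by round-robin, so nobody likes them.
\end{proof}

\subsection{The Complete Algorithm and Query Complexity}

\begin{theorem}\label{thm:main}
For arbitrary additive valuations $v_1,\dots,v_n:2^M\to\mathbb R$, an EF1 allocation can be computed deterministically with $O(n^6\log^2n\log m)$ comparison queries, in time polynomial in $n$ and $\log m$.
\end{theorem}
\begin{proof}
With the parameters of Section~\ref{sec:reserve}, run Algorithms~\ref{alg:refine} and~\ref{alg:reserve}.
Apply Lemma~\ref{lem:spread} or Lemma~\ref{lem:concentrated}, according to the outcome.
Then insert the remaining items one at a time by Lemma~\ref{lem:insert}.
The result is an EF1 allocation of $M$.

Algorithm~\ref{alg:refine} uses $O(n^2P\log m)$ queries.
Sorting $T$ for every agent uses $O(n^2P\log n)$ queries, after which Algorithm~\ref{alg:reserve} needs only its $O(n^2d)$ tests.
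We perform one sweep, on a list of $O(nP\log m)$ blocks, which uses $O(n^2P\log n\log m)$ queries.
The other rounds, round-robin, and the insertions involve only the at most $P$ items of $R$ and use $O(nP\log n)$ queries.
Recomputing the modified envy graph uses $O(n^3)$ queries.
Since $P=O(n^4\log n)$, the total is $O(n^6\log^2n\log m)$.
The running time is bounded as in the proof of Theorem~\ref{thm:goods}.
\end{proof}

The theorem also applies to a cake $[0,1]$ with desirable and undesirable parts.
Suppose that all value densities lie in $[-\lambda,\lambda]$, and let $0<\varepsilon\le\lambda/2$.
Cut the cake into $\lceil\lambda/\varepsilon\rceil$ equal intervals, each of absolute value at most $\varepsilon$ for every agent.
An EF1 allocation of these intervals has envy at most $\varepsilon$, and it is found with $O(n^6\log^2n\log(\lambda/\varepsilon))$ comparisons.

\section{Conclusion and Open Problems}\label{sec:conclusion}

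For every fixed number of agents, finding an EF1 allocation under additive valuations takes $\Theta(\log m)$ comparisons, whether the items are goods, chores, or an unknown mixture.
The bound is achieved by one deterministic algorithm whose running time is polynomial in $n$ and $\log m$.

Two limitations remain.
First, our dependence on $n$ is not known to be tight.
The lower bounds we have are $\Omega(n\log(m/n))$~\cite{Feige} and Proposition~\ref{prop:lower} below.
Second, we use additivity throughout, so we do not answer the question of~\cite{LLTZ} about general monotone preferences.
The class of doubly monotone valuations contains both monotone and additive valuations and still admits EF1 allocations~\cite{BSV}.
We do not know whether sublinearly many queries suffice for this class when the signs of the items are hidden.

\appendix

\section{A Quadratic Lower Bound}\label{app:lower}

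The following argument adapts Procaccia's lower bound for cake cutting~\cite{Procaccia}.
A similar perturbation is used in~\cite{LLTZ} for the problem of verifying EF1.

\begin{proposition}\label{prop:lower}
For $m\ge4n$, every deterministic algorithm that finds EF1 allocations for nonnegative additive valuations makes at least $n(n-1)$ comparison queries in the worst case.
\end{proposition}
\begin{proof}
Run the algorithm on the instance in which every agent values every item at $1$, and let $\bX$ be its output.
By EF1, the bundle sizes differ by at most one, so each is at least $4$.
Suppose that some agent $i$ answered at most $n-2$ queries.

For real numbers $\delta_j$ with $j\ne i$, change her value of each item in $X_j$ to $1+\delta_j$.
Keeping the value difference in one of her queries unchanged is one homogeneous linear equation in these $n-1$ unknowns.
There is therefore a nonzero solution that preserves all her answers.
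Scale it so that $\max_j|\delta_j|=1$ and $\delta_h=1$ for some $h$.
All values remain nonnegative, and the algorithm still outputs $\bX$.
However, after any one item is deleted, $X_h$ is worth $2(|X_h|-1)>|X_h|+1\ge|X_i|$ to agent $i$.
This contradicts EF1, so every agent answers at least $n-1$ queries.
\end{proof}

\end{document}
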